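\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\theory}{\mathit{th}}
\newcommand{\Sem}[1]{[\![#1]\!]}
\newcommand{\graft}[2]{\langle #1 \,;\, #2\rangle}
\newcommand{\cpr}[2]{\lceil #1 : #2\rceil}
\newcommand{\eps}{\varepsilon}

\title{Exact Modal Characterisation Theorems for Coalgebras}
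\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the van Benthem--Rosen theorem, a first-order property of transition systems
is invariant under bisimilarity precisely when a modal formula defines it.
The known extensions to probabilistic and fuzzy systems have weaker conclusions:
they produce an infinitary formula, or a sequence of approximations.
We prove the exact statement for every set functor and every set of two-valued
modalities, over arbitrary as well as finite coalgebras. This settles the open
case of probabilistic modal logic. We then show that every invariant formula of
fuzzy first-order logic is equal to a fuzzy modal formula, answering a question
of Wild, Schr\"oder, Pattinson and K\"onig. For the logic of expected truth
values, in contrast, we show that approximation cannot be avoided.
\end{abstract}

\section{Introduction}
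\label{sec:introduction}

The position of modal logic within first-order logic is described by the
\emph{van Benthem--Rosen theorem}: a first-order formula with one free variable
is invariant under bisimilarity iff it is equivalent to a modal formula. This
holds over all transition systems~\cite{vB76} and over the finite
ones~\cite{Ros97}. A Hennessy--Milner theorem provides a formula that separates
two given states. A characterisation theorem asks for more, namely a single
formula that defines a given property.

Two lines of work extend this theorem to other kinds of systems, and both stop
short of a single formula. The first concerns two-valued logics for coalgebras.
Schr\"oder, Pattinson and Litak~\cite{SP10,SPL17} show that, for a separating
set of modalities, every invariant first-order formula is equivalent to a modal
formula of bounded depth which may contain \emph{infinite conjunctions}. These
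can be removed if the set of modalities is finite. The finitary statement for
infinite sets was left open. Its main instance is probabilistic modal logic,
which has a modality for each rational threshold.

The second line concerns logics with truth values in $[0,1]$. Wild, Schr\"oder,
Pattinson and K\"onig~\cite{WSPK18} prove that a fuzzy first-order formula which
is non-expansive for behavioural distance can be \emph{approximated} by modal
formulas, and ask whether it is always equal to one. The theorems for expected
truth values~\cite{WSPK19} and for quantitative coalgebraic logics~\cite{WS21}
are approximation results as well.

The aim of this paper is to close both gaps. We start from the approach of Kupke
and Rot~\cite{KR21} to Hennessy--Milner theorems. They fix a way of comparing
theories, pull it back to states along the theory map, and show by a one-step
argument that the resulting relation lies within the coinductive predicate of
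interest, or within its finite approximants. Their paper does not treat
first-order logic. We apply their argument in two new ways.
\begin{enumerate}
\item \emph{A target relation that depends on the formula.}
  The finitely many modalities of a first-order formula are usually not
  expressive for behavioural equivalence. We show that they are expressive, at
  each finite depth, for a coarser relation: the join of behavioural equivalence
  and first-order equivalence of a fixed rank. The formula respects this join.
\item \emph{A comparison of truth values that is closed under the connectives.}
  For fuzzy logic we compare theories by relations on truth values that record a
  pair of thresholds. The one-step argument turns the induced relation on states
  into a model whose truth values are related pairs. Every first-order formula
  can be evaluated in that model.
\end{enumerate}

The first gives our main result (Theorem~\ref{thm:main}). For every set functor
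and every set of predicate liftings, an invariant formula $\varphi$ of
coalgebraic predicate logic is equivalent to a finitary modal formula that uses
only the modalities of $\varphi$. We assume neither separation nor monotonicity,
and the theorem also holds over finite coalgebras. The second gives the exact
theorem for fuzzy modal logic, again in both versions
(Theorem~\ref{thm:fuzzy}). Here non-expansiveness need not be assumed, since it
follows from invariance. Finally, we show that exactness fails for expected
truth values and for the \L{}ukasiewicz connectives.

\subsection*{Related work}

The closest results are those of~\cite{SP10,SPL17} and~\cite{WSPK18} described
above. Coalgebraic predicate logic was introduced in~\cite{LPSS12}. For graded
modal logic, which has infinitely many modalities, finitary theorems were
obtained by specific arguments by de Rijke~\cite{dR00} and Otto~\cite{Ott19}.
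To the best of our knowledge, no finitary theorem was known for probabilistic
modal logic, and the question of~\cite{WSPK18} has not been answered.
Quantitative expressiveness has been studied further
in~\cite{KKKRH21,FSWKN26,GNRSW26}. These works concern modal logics and
behavioural distances, rather than fragments of first-order logic.

Several of our tools are adaptations of known ones. The reduction to bounded
depth follows Otto~\cite{Ott04} and is, in substance, the locality step
of~\cite{SPL17}. We prove it with bijections in the style of Hella~\cite{Hel96}.
Lemma~\ref{lm:composition} is a composition lemma in the tradition of Feferman
and Vaught~\cite{FV59}. The join of bisimilarity with a logical equivalence of
fixed rank is used by Blumensath and Wolf~\cite{BW20} for monadic second-order
logic on transition systems. In the fuzzy case, the passage to finitely many
thresholds is familiar from description logic~\cite{Str04}, and the last step is
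the usual two-point interpolation in lattices (cf.~\cite{BP75}).

\subsection*{Outline}

Section~\ref{sec:prelims} recalls the two logics and introduces a grafting
operation on coalgebras. Section~\ref{sec:framework} gives sufficient conditions
for finite-depth expressiveness and derives the general theorem, which
Section~\ref{sec:examples} instantiates. Section~\ref{sec:fuzzy} treats
real-valued logics, and Section~\ref{sec:future} lists some remaining questions.

\section{Preliminaries}
\label{sec:prelims}

Let $B\colon\Set\to\Set$ be a functor. A \emph{coalgebra} is a pair $(X,\gamma)$
with $\gamma\colon X\to BX$, and a \emph{homomorphism}
$h\colon(X,\gamma)\to(Y,\theta)$ is a map with $\theta\circ h=Bh\circ\gamma$.
A \emph{pointed coalgebra} $M=(X,\gamma,x)$ has a distinguished state, which
homomorphisms of pointed coalgebras preserve. For $z\in X$ we write $M[z]$ for
$(X,\gamma,z)$. Two states are \emph{behaviourally equivalent} if homomorphisms
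into a common coalgebra identify them. A property of states thus respects
behavioural equivalence iff homomorphisms preserve and reflect it.

If $B1$ is empty there are no pointed coalgebras. We therefore assume
$B1\neq\emptyset$, and fix a pointed coalgebra $\mathbf 1$ with a single state.

\subsection{Coalgebraic Modal Logic}

An $n$-ary \emph{predicate lifting} $\lambda$, where $n\geq0$, is a family of
maps $\lambda_X\colon(\Pow X)^n\to\Pow(BX)$ such that, for all $f\colon X\to Y$
and $b\in BX$,
\begin{equation}\label{eq:nat}
Bf(b)\in\lambda_Y(U_1,\dots,U_n)
\quad\text{iff}\quad
b\in\lambda_X(f^{-1}U_1,\dots,f^{-1}U_n)\,.
\end{equation}
Propositional atoms are covered by the case $n=0$. For a set $\Lambda$ of
predicate liftings, the \emph{modal $\Lambda$-formulas} are given by
$$
\psi ::= \top \mid \neg\psi \mid \psi\wedge\psi \mid \lambda(\psi_1,\dots,\psi_n)
\qquad(\lambda\in\Lambda)\,.
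$$
A state $x$ satisfies $\lambda(\psi_1,\dots,\psi_n)$ if
$\gamma(x)\in\lambda_X(\Sem{\psi_1},\dots,\Sem{\psi_n})$, where $\Sem{\psi}$ is
the set of states satisfying $\psi$. By~\eqref{eq:nat}, homomorphisms preserve
and reflect modal formulas. The \emph{depth} of a formula is the nesting depth
of its modalities, nullary ones included.

\subsection{Coalgebraic Predicate Logic}

The \emph{first-order $\Lambda$-formulas}~\cite{LPSS12,SPL17} are given by
$$
\varphi ::= x=y \mid \neg\varphi \mid \varphi\wedge\varphi \mid \exists x.\,\varphi
\mid x\,\lambda\cpr{y_1}{\varphi_1}\cdots\cpr{y_n}{\varphi_n}
\qquad(\lambda\in\Lambda)\,.
$$
Variables range over states, and $\cpr{y_l}{\varphi_l}$ binds $y_l$. Under a
given valuation it denotes the set $U_l$ of all values of $y_l$ that make
$\varphi_l$ true. The last formula holds if
$\gamma(x)\in\lambda_X(U_1,\dots,U_n)$. Every modal formula has an evident
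translation into this language. The \emph{rank} of a formula is the nesting
depth of its quantifiers and modalities.

\begin{example}
For $B=\Pow$ and $\Diamond_X(U)=\{V\mid V\cap U\neq\emptyset\}$, the formula
$x\,\Diamond\cpr{z}{z=y}$ says that $y$ is a successor of $x$. We recover
ordinary first-order logic over transition systems.
\end{example}

If $\Lambda$ is finite, an induction on $m$ shows that there are, up to
equivalence, finitely many formulas of rank at most $m$ in any fixed finite list
of free variables. The \emph{$m$-type} of a tuple of states is the set of those
formulas that it satisfies. So there are finitely many $m$-types of tuples of a
given length, and each is defined by one formula of rank at most $m$. The same
holds for modal formulas of bounded depth.

\subsection{Grafting}

Let $b\in BI$, and let $M_i=(X_i,\gamma_i,x_i)$ be a pointed coalgebra for each
$i\in I$. The \emph{graft} $\graft{b}{M_i}_{i\in I}$ is the disjoint union of
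the $M_i$ together with a new distinguished state, the \emph{root}. The
structure at the root is $Bs(b)$, where $s(i)$ is the copy of $x_i$.

\begin{lemma}\label{lm:graft}
\leavevmode
\begin{enumerate}
\item Homomorphisms $M_i\to M_i'$, for $i\in I$, induce a homomorphism
  $\graft{b}{M_i}_{i\in I}\to\graft{b}{M_i'}_{i\in I}$.
\item For $f\colon I\to D$ and a family $(M_d)_{d\in D}$, there is a
  homomorphism $\graft{b}{M_{f(i)}}_{i\in I}\to\graft{Bf(b)}{M_d}_{d\in D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ send root to root. On the $i$-th component, let $h$ be the given
homomorphism in the first case, and the identity onto component $f(i)$ in the
second. Only the root needs checking. There we have $h\circ s=s'$ and
$h\circ s=s'\circ f$, respectively, where $s'$ is the map that defines the root
of the target. Now apply $B$.
\end{proof}

For $M=(X,\gamma,x)$, the \emph{truncation} $T_kM$ and the \emph{partial
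unravelling} $U_kM$ are defined by
\begin{align*}
T_0M&=\mathbf 1\,, & T_{k+1}M&=\graft{\gamma(x)}{T_k(M[z])}_{z\in X}\,,\\
U_0M&=M\,, & U_{k+1}M&=\graft{\gamma(x)}{U_k(M[z])}_{z\in X}\,.
\end{align*}
Both are finite if $M$ is. There is a homomorphism $U_kM\to M$: for $k>0$, send
the root to $x$, and use the inductively given homomorphisms on the components.

\section{Abstract Framework: Expressiveness \& Invariance}
\label{sec:framework}

In this section we prove the characterisation theorem for two-valued logics. The
versions for arbitrary and for finite coalgebras have the same proof.

\begin{assumption}
Throughout this section, we fix:
\begin{enumerate}
\item \emph{(Type of coalgebra)} a functor $B\colon\Set\to\Set$;
\item \emph{(Models)} a class $\K$, consisting either of all pointed coalgebras
  or of all finite ones, where in the finite case grafts are taken over finite
  index sets;
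\item \emph{(Modalities)} a finite set $\Lambda_0$ of predicate liftings, over
  which all formulas and types are taken unless stated otherwise.
\end{enumerate}
\end{assumption}

In the application, $\Lambda_0$ consists of the modalities that occur in one
formula. It may distinguish very few elements of $BX$.

\begin{definition}
A first-order formula $\varphi(x)$ is \emph{invariant over $\K$} if
$M\models\varphi$ iff $M'\models\varphi$, whenever $M,M'\in\K$ and there is a
homomorphism $M\to M'$.
\end{definition}

\subsection{Sufficient conditions for finite-depth expressiveness}

Write $\theory_k(M)$ for the set of modal formulas of depth at most $k$ that
hold at the point of $M$. We call $b,b'\in BD$ \emph{one-step equivalent} if
they belong to the same sets $\lambda_D(U_1,\dots,U_n)$, for
$\lambda\in\Lambda_0$ and $U_l\subseteq D$. The next result is a counterpart of
the finite-depth expressiveness of~\cite[Section~5]{KR21}. The target is now an
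abstract congruence, and the one-step condition is only needed on finite sets.

\begin{proposition}[Finite-depth expressiveness]\label{prop:expressive}
Let $\approx$ be an equivalence relation on $\K$ such that
\begin{enumerate}
\item[(C1)] $M\approx M'$ whenever there is a homomorphism $M\to M'$;
\item[(C2)] if $M_i\approx M_i'$ for all $i\in I$, then
  $\graft{b}{M_i}_{i\in I}\approx\graft{b}{M_i'}_{i\in I}$ for all $b\in BI$;
\item[(C3)] if $D$ is finite and $b,b'\in BD$ are one-step equivalent, then
  $\graft{b}{M_d}_{d\in D}\approx\graft{b'}{M_d}_{d\in D}$ for every family
  $(M_d)_{d\in D}$ in $\K$.
\end{enumerate}
Then $\theory_k(M)=\theory_k(N)$ implies $T_kM\approx T_kN$, for all $k$ and all
$M,N\in\K$.
\end{proposition}
\begin{proof}
By induction on $k$; the case $k=0$ is trivial. Let $M=(X,\gamma,x)$ and
$N=(Y,\theta,y)$ have the same theory of depth $k+1$. Let $D$ be the finite set
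of depth-$k$ theories of states of $X$ and $Y$, and let $f\colon X\to D$ and
$g\colon Y\to D$ be the theory maps. For each $d\in D$ choose a state of $X$ or
$Y$ with theory $d$, and let $M_d$ be the truncation at depth $k$ of the
corresponding pointed coalgebra. By the induction hypothesis,
$T_k(M[z])\approx M_{f(z)}$ for all $z\in X$. Hence
\begin{align*}
T_{k+1}M
 &\approx\graft{\gamma(x)}{M_{f(z)}}_{z\in X} \tag{C2}\\
 &\approx\graft{Bf(\gamma(x))}{M_d}_{d\in D} \tag{Lemma~\ref{lm:graft}, C1}
\end{align*}
and likewise $T_{k+1}N\approx\graft{Bg(\theta(y))}{M_d}_{d\in D}$.

For each $U\subseteq D$ there is a modal formula $\psi_U$ of depth at most $k$
that defines $f^{-1}U$ in $X$ and $g^{-1}U$ in $Y$. By~\eqref{eq:nat}, we have
$Bf(\gamma(x))\in\lambda_D(U_1,\dots,U_n)$ iff $x$ satisfies
$\lambda(\psi_{U_1},\dots,\psi_{U_n})$, and similarly for $y$. This formula has
depth at most $k+1$. So $Bf(\gamma(x))$ and $Bg(\theta(y))$ are one-step
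equivalent, and (C3) concludes the proof.
\end{proof}

\subsection{Joining first-order and behavioural equivalence}

Write $M\equiv_q M'$ if the points of $M$ and $M'$ have the same $q$-type. This
relation has finitely many classes, but it need not satisfy (C1). Behavioural
equivalence satisfies (C1), but need not satisfy (C3). We show that their join
satisfies all three conditions.

\begin{lemma}\label{lm:composition}
If $M_i\equiv_q M_i'$ for all $i\in I$, then
$\graft{b}{M_i}_{i\in I}\equiv_q\graft{b}{M_i'}_{i\in I}$.
\end{lemma}
\begin{proof}
Let $M_i=(X_i,\gamma_i,x_i)$ and $M_i'=(X_i',\gamma_i',x_i')$, and call the two
grafts $C$ and $C'$. For a tuple $\bar a$ in $C$, let $\bar a|_i$ be the
subtuple of its entries in $X_i$, and similarly in $C'$. Two tuples
$\bar a,\bar a'$ of equal length are \emph{$m$-matched} if
\begin{itemize}
\item corresponding entries are both the root, or lie in components with the
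  same index;
\item for every $i$, the $m$-type of $(x_i,\bar a|_i)$ in $M_i$ equals that of
  $(x_i',\bar a'|_i)$ in $M_i'$.
\end{itemize}
The roots are $q$-matched. So it suffices to show, by induction on $m$, that
$m$-matched tuples satisfy the same formulas of rank at most $m$. Equalities and
Boolean connectives are immediate. Let $\bar a,\bar a'$ be $m$-matched, with
$m\geq1$.

Since types are definable, the same $(m-1)$-types are realised by the tuples
$(x_i,\bar a|_i,c)$ with $c\in X_i$ as by the tuples $(x_i',\bar a'|_i,c')$ with
$c'\in X_i'$. Hence every extension of $\bar a$ by one state is $(m-1)$-matched
by an extension of $\bar a'$, and conversely. This handles quantifiers.

Now consider a formula $z\,\lambda\cpr{y}{\varphi_1}\cdots\cpr{y}{\varphi_n}$,
where $z$ denotes the entry $a$ of $\bar a$ and the entry $a'$ of $\bar a'$.

Suppose first that $a$ and $a'$ are the roots. For each $i$, the tuples
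$(\bar a,x_i)$ and $(\bar a',x_i')$ are $(m-1)$-matched. So the set
$V_l=\{i\in I\mid C\models\varphi_l(\bar a,x_i)\}$ is equal to the corresponding
set for $C'$. By~\eqref{eq:nat}, on either side the formula holds iff
$b\in\lambda_I(V_1,\dots,V_n)$.

Suppose next that $a\in X_i$ and $a'\in X_i'$. Put
$$
V_l=\{c\in X_i\mid C\models\varphi_l(\bar a,c)\}\,,\qquad
V_l'=\{c'\in X_i'\mid C'\models\varphi_l(\bar a',c')\}\,.
$$
By~\eqref{eq:nat}, we must show that
$\gamma_i(a)\in\lambda_{X_i}(V_1,\dots,V_n)$ iff
$\gamma_i'(a')\in\lambda_{X_i'}(V_1',\dots,V_n')$. If $(x_i,\bar a|_i,c)$ and
$(x_i',\bar a'|_i,c')$ have the same $(m-1)$-type, then by the induction
hypothesis $c\in V_l$ iff $c'\in V_l'$. As the same types are realised on both
sides, membership in $V_l$ and in $V_l'$ depends only on this type, and in the
same way. Thus a single formula $\chi_l$ of rank at most $m-1$ defines $V_l$ in
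$M_i$ with parameters $(x_i,\bar a|_i)$, and $V_l'$ in $M_i'$ with parameters
$(x_i',\bar a'|_i)$. The formula
$z\,\lambda\cpr{y}{\chi_1}\cdots\cpr{y}{\chi_n}$ has rank at most $m$, so these
two tuples agree on it. This is the required equivalence.
\end{proof}

\begin{definition}
Let $\approx_q$ be the least equivalence relation on $\K$ that contains
$\equiv_q$ and relates $M$ to $M'$ whenever there is a homomorphism $M\to M'$.
\end{definition}

\begin{proposition}\label{prop:join}
The relation $\approx_q$ satisfies (C1), (C2) and (C3).
\end{proposition}
\begin{proof}
Condition (C1) holds by definition. In (C3), the two grafts have the same
carrier and differ only at the root. By~\eqref{eq:nat} and one-step equivalence,
their roots satisfy the same modalities from $\Lambda_0$ on all tuples of
subsets of the carrier. So every formula has the same interpretation in both,
and the grafts are related by $\equiv_q$.

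For (C2), note that $M\approx_q M'$ is witnessed by a finite chain in $\K$, each
step of which is an instance of $\equiv_q$, a homomorphism, or the converse of a
homomorphism. Choose a representative of each of the finitely many classes of
$\equiv_q$. For each pair of representatives related by $\approx_q$, choose one
chain. Inserting identity steps, we can arrange that these finitely many chains
have the same length and the same kind of step at every position.

Now let $M_i\approx_q M_i'$ for all $i\in I$. Connect $M_i$ by $\equiv_q$ to its
representative, follow the chosen chain to the representative of $M_i'$, and end
with a step $\equiv_q$ to $M_i'$. The resulting chains have a common shape, even
if $I$ is infinite. Graft them onto $b$, position by position. By
Lemmas~\ref{lm:graft} and~\ref{lm:composition}, we obtain a chain from
$\graft{b}{M_i}_{i\in I}$ to $\graft{b}{M_i'}_{i\in I}$.
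\end{proof}

\subsection{Locality}

It remains to see that an invariant formula cannot tell a coalgebra from a deep
enough truncation.

\begin{lemma}\label{lm:locality}
Let $\varphi(x)$ have rank $q$ and be invariant over $\K$, and put $k=2^q$. Then
$M\models\varphi$ iff $T_kM\models\varphi$, for every $M\in\K$.
\end{lemma}
\begin{proof}
Let $M=(X,\gamma,x)$, and let $(C,\xi)$ be the disjoint union of $U_kM$ and
$T_kM$. Each summand has a state for every word $\sigma$ over $X$ of length less
than $k$, and we give it \emph{level} $|\sigma|$. All other states have level
$k$. The structure at a copy of $\sigma$ is $Bs(\gamma(w))$. Here $w$ is the
last letter of $\sigma$, or $x$ if $\sigma$ is empty, and $s(z)$ is the child
$\sigma z$ in the same summand. For $0\leq e<k$, let $\pi_e$ be the involution
of $C$ that exchanges the two copies of each word of length at most $e$, and
fixes all other states.

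Call a tuple \emph{$(e,m)$-clear} if $e+2^m\leq k$ and none of its entries has
level strictly between $e$ and $e+2^m$. We claim that an $(e,m)$-clear tuple
$\bar a$ satisfies the same formulas of rank at most $m$ as $\pi_e\bar a$. The
proof is by induction on $m$. Equalities are preserved because $\pi_e$ is a
bijection, and Boolean connectives are immediate. Let $m\geq1$ and
$f=e+2^{m-1}$, and note that $\pi_f\bar a=\pi_e\bar a$.

For a quantifier, let $c\in C$. If $c$ has level at most $f$, then $(\bar a,c)$
is $(f,m-1)$-clear, and we answer with $\pi_fc$. Otherwise $(\bar a,c)$ is
$(e,m-1)$-clear, and we answer with $\pi_ec$. The converse direction is
symmetric, since $\pi_e$ is an involution that preserves levels.

For a modality at an entry $a$ of $\bar a$, we find $t\in BX'$ and
$s\colon X'\to C$, for some set $X'$, such that
\begin{equation}\label{eq:present}
\xi(a)=Bs(t)\,,\qquad \xi(\pi_fa)=B(\pi_f\circ s)(t)\,,
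\end{equation}
and every tuple $(\bar a,s(z))$ is $(f,m-1)$-clear. If $a$ has level less than
$k$, let $s$ list its children as above. If $a$ has level $k$, let $s$ be the
inclusion of the copy of $M$ or $\mathbf 1$ that contains $a$. There are two
cases. If $a$ has level at most $e$, then its children have level at most
$e+1\leq f$, so $\pi_f$ moves $a$ and its children to the other summand. If $a$
has level at least $e+2^m$, then so do the values of $s$, and $\pi_f$ fixes them
all. In both cases $t$ and $s$ are as required. By the induction hypothesis,
$(\bar a,s(z))$ and $(\pi_f\bar a,\pi_fs(z))$ agree on the arguments of the
modality, for all $z\in X'$. By~\eqref{eq:nat} and~\eqref{eq:present}, $\bar a$
and $\pi_f\bar a$ then agree on the modal formula. This proves the claim.

The root of $U_kM$ is $(0,q)$-clear, and $\pi_0$ maps it to the root of $T_kM$.
So the two roots agree on $\varphi$ in $C$. Finally, apply invariance to the two
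inclusions into $C$ and to the homomorphism $U_kM\to M$.
\end{proof}

\subsection{The characterisation theorem}

\begin{theorem}\label{thm:main}
Let $B$ be a set functor, $\Lambda$ any set of predicate liftings for $B$, and
$\K$ the class of all, or of all finite, pointed $B$-coalgebras. For a
first-order $\Lambda$-formula $\varphi(x)$ of rank $q$, the following are
equivalent:
\begin{enumerate}
\item $\varphi$ is invariant over $\K$;
\item $\varphi$ is equivalent over $\K$ to a finitary modal formula of depth at
  most $2^q$, all of whose modalities occur in $\varphi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Modal formulas are invariant, so the second statement implies the first.
Conversely, let $\varphi$ be invariant, let $\Lambda_0$ be the set of its
modalities, and put $k=2^q$. The formula $\varphi$ respects $\equiv_q$ and
homomorphisms, and hence $\approx_q$. If $\theory_k(M)=\theory_k(N)$, then
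$T_kM\approx_q T_kN$ by Propositions~\ref{prop:expressive} and~\ref{prop:join}.
So $T_kM$ and $T_kN$ agree on $\varphi$, and by Lemma~\ref{lm:locality} so do
$M$ and $N$. There are finitely many theories of depth $k$, each defined by a
modal formula of depth at most $k$. Thus $\varphi$ is equivalent to the
disjunction of those that are realised by a model of $\varphi$ in $\K$.
\end{proof}

\section{Examples}
\label{sec:examples}

Since Theorem~\ref{thm:main} places no conditions on the logic, an instance is
obtained by naming a functor and its modalities. We spell out the case that
motivated the problem, and then mention some others.

\subsection{Markov chains}

Let $\Dist X$ be the set of discrete probability distributions on $X$, and let
$\At$ be a set of atoms. Coalgebras for $BX=\Pow(\At)\times\Dist X$ are labelled
Markov chains, and behavioural equivalence is probabilistic
bisimilarity~\cite{LS91}. \emph{Probabilistic modal logic} has the atoms as
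nullary modalities and, for each rational $r\in[0,1]$, a unary modality $L_r$
with $L_r(U)=\{(v,\mu)\mid\mu(U)\geq r\}$. The associated first-order logic can
inspect individual transitions. For instance,
$\exists y.\,x\,L_{1/2}\cpr{z}{z=y}$ says that some successor has probability at
least $1/2$, which is not an invariant property.

\begin{corollary}
Over all labelled Markov chains, and also over the finite ones, a formula
$\varphi(x)$ of probabilistic first-order logic is invariant under probabilistic
bisimilarity iff it is equivalent to a formula of probabilistic modal logic.
Only the thresholds that occur in $\varphi$ are needed.
\end{corollary}

Bounding the depth is not enough for this. With a single atom there are already
uncountably many behaviours of depth two, and almost all sets of them are
undefinable. Proposition~\ref{prop:join} reduces them to finitely many classes.

\subsection{Linear constraints and weights}

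The modalities may be polyadic and need not be monotone. For Markov chains we
can therefore use linear inequalities $\sum_l a_l\,\mu(U_l)\geq r$, as in the
logic of Fagin and Halpern~\cite{FH94}, or polynomial inequalities. For a
commutative monoid $W$, let $BX$ be the set of finitely supported maps $X\to W$,
where $Bf$ sums the weights in each fibre of $f$. Every subset of $W^n$ gives an
$n$-ary modality, which tests the total weights of its arguments. With
$W=\mathbb N$ this covers graded and Presburger modal logic over multigraphs. In
each case, the modal logic is the invariant fragment of the corresponding
first-order logic, over arbitrary and over finite coalgebras.

\section{Real-valued logics and the need for approximation}
\label{sec:fuzzy}

We turn to the setting of~\cite{WSPK18}. Fix a finite set $\At$ of atoms. This
is no restriction, since a formula mentions only finitely many. A \emph{fuzzy
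model} is a set $X$ with maps $R\colon X\times X\to[0,1]$ and
$p\colon X\to[0,1]$ for $p\in\At$. First-order and modal formulas are given by
\begin{align*}
\varphi &::= c\mid p(x)\mid R(x,y)\mid x=y\mid\varphi\ominus c\mid\neg\varphi
  \mid\varphi\wedge\varphi\mid\exists x.\,\varphi\,,\\
\psi &::= c\mid p\mid\psi\ominus c\mid\neg\psi\mid\psi\wedge\psi\mid\Diamond\psi\,,
\end{align*}
where $c$ ranges over the rationals in $[0,1]$. Here $a\ominus c=\max(a-c,0)$
and $\neg a=1-a$, conjunction is minimum, $\exists$ is supremum, equality takes
the values $0$ and $1$, and
$$
(\Diamond\psi)(x)=\sup_y\min(R(x,y),\psi(y))\,.
$$
Maximum and truncated addition $a\oplus c=\neg(\neg a\ominus c)$ are definable.

Fuzzy models are coalgebras for the functor $X\mapsto[0,1]^{\At}\times[0,1]^X$,
which acts on maps by taking suprema over fibres. Thus a homomorphism $h$
preserves the atoms and satisfies $R'(h(x),y)=\sup_{h(z)=y}R(x,z)$. A formula
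$\varphi(x)$ is \emph{invariant} if homomorphisms preserve its value. Modal
formulas are invariant, by a direct induction.

\begin{theorem}\label{thm:fuzzy}
A fuzzy first-order formula $\varphi(x)$ is invariant iff there is a modal
formula with the same value at every state of every model. The same holds if
both conditions are restricted to finite models.
\end{theorem}

A homomorphism relates states at behavioural distance zero, so non-expansive
formulas are invariant. Modal formulas are non-expansive~\cite{WSPK18}. Hence
Theorem~\ref{thm:fuzzy} shows that the invariant, the non-expansive and the
modally definable first-order formulas coincide.

\begin{assumption}
In Sections~\ref{sec:grid}--\ref{sec:fuzzy-proof} we fix an invariant formula
$\varphi(x)$. For the finite version, all models are taken to be finite. We let
$N$ be a common denominator of the constants in $\varphi$, and put
$$
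H=\tfrac1N\mathbb Z\,,\qquad \eps=\tfrac1{2N}\,,\qquad G=\eps\mathbb Z\cap[0,1]\,.
$$
\end{assumption}

\subsection{Reduction to a finite grid}
\label{sec:grid}

A formula is \emph{admissible} if its constant subformulas lie in $G$ and it
uses $\ominus c$ only for $c\in H$. In particular, $\varphi$ is admissible. A
\emph{$G$-model} is a model in which $R$ and the atoms take values in $G$.
Admissible formulas then take values in $G$ too.

\begin{lemma}\label{lm:round}
Two admissible formulas that agree on all $G$-models agree on all models.
\end{lemma}
\begin{proof}
Let $0\leq\theta<\eps$. For a real number $a=c+s$, with $c\in H$ and
$|s|\leq\eps$, put
$$
h_\theta(a)=
\begin{cases}
c & \text{if } |s|\leq\theta\,,\\
c+\eps\operatorname{sgn}(s) & \text{otherwise.}
\end{cases}
$$
This is well defined, since both representations give $h_\theta(a)=a$ when
$|s|=\eps$. The map $h_\theta$ is monotone, sends $[0,1]$ to $G$ and fixes $G$.
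It commutes with $\neg$, and with $\ominus c$ for $c\in H$. Moreover,
$a=\frac1\eps\int_0^\eps h_\theta(a)\,d\theta$.

Let $M$ be a model in which $R$ and the atoms take finitely many values, and let
$h_\theta M$ be the $G$-model obtained by applying $h_\theta$ to these values.
Each formula takes finitely many values in $M$, so all suprema are maxima and
commute with $h_\theta$. By induction, $h_\theta(\chi^M)=\chi^{h_\theta M}$ for
every admissible $\chi$. Hence
$\chi^M=\frac1\eps\int_0^\eps\chi^{h_\theta M}\,d\theta$, and the two formulas
agree on $M$.

An arbitrary model is a uniform limit of such models on the same carrier.
Changing $R$ and the atoms by at most $\delta$ changes the value of any formula
by at most $\delta$, so the two formulas agree on the limit.
\end{proof}

The $G$-models are the coalgebras for the subfunctor
$X\mapsto G^{\At}\times G^X$. For $g\in G\setminus\{0\}$, this functor has
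nullary predicate liftings $[p\geq g]$, and a unary one $\langle g\rangle$
stating that some $y$ in the argument has $R(x,y)\geq g$. We call the two-valued
modal formulas over these liftings \emph{crisp}.

\begin{lemma}\label{lm:depth}
There is a number $k$ such that states of $G$-models which satisfy the same
crisp formulas of depth at most $k$ give the same value to $\varphi$.
\end{lemma}
\begin{proof}
For admissible $\chi$ and $g\in\eps\mathbb Z$, the condition $\chi\geq g$ is
expressed on $G$-models by a formula of coalgebraic predicate logic. It is
trivial unless $0<g\leq1$, and in that case we use induction on $\chi$. The
condition $R(x,y)\geq g$ becomes $x\,\langle g\rangle\cpr{z}{z=y}$. We have
$\neg\chi\geq g$ iff not $\chi\geq1-g+\eps$, and $\chi\ominus c\geq g$ iff
$\chi\geq g+c$. The other cases are immediate, since suprema are attained.

Each of the finitely many conditions $\varphi\geq g$, for $g\in G$, is
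invariant. By Theorem~\ref{thm:main} it is equivalent to a crisp formula. Let
$k$ bound their depths.
\end{proof}

A crisp formula need not be expressible by admissible ones, and
Lemma~\ref{lm:round} fails if arbitrary shifts are allowed. So we still have to
find an \emph{admissible} modal formula for $\varphi$.

\subsection{Comparing theories by thresholds}

Let $\Phi_j$ be the set of admissible modal formulas with at most $j$ nested
diamonds. Up to equivalence on $G$-models it is finite. Indeed, each member is a
$G$-valued function of the atoms and of the formulas $\Diamond\psi$ with
$\psi\in\Phi_{j-1}$.

For $t,t'\in G$ with $0<t'\leq t$, let $S(t,t')$ be the set of pairs
$(a,b)\in G^2$ such that, for all $c\in H$,
\begin{equation}\label{eq:S}
a\geq t+c \;\Rightarrow\; b\geq t'+c
\qquad\text{and}\qquad
1-a\geq t+c \;\Rightarrow\; 1-b\geq t'+c\,.
\end{equation}

\begin{lemma}\label{lm:S}
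Let $S=S(t,t')$.
\begin{enumerate}
\item $S$ contains the diagonal of $G$. It is closed under componentwise $\min$,
  $\max$, $\neg$, and $\ominus c$ for $c\in H\cap[0,1]$.
\item Let $u,v$ be states of $G$-models, and let $\psi\in\Phi_j$ satisfy
  $(\psi(u),\psi(v))\notin S$. For every $c_0\in H$ with $t+c_0\leq1$ and
  $t'+c_0>0$, there is $\psi'\in\Phi_j$ with $\psi'(u)\geq t+c_0$ and
  $\psi'(v)<t'+c_0$.
\item The converse of $S$ is $S(1-t'+\eps,\,1-t+\eps)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, view~\eqref{eq:S} as a condition on pairs of real numbers.
It holds on the diagonal because $t'\leq t$. It is preserved by $\min$, $\max$,
$\neg$ and translation by elements of $H$. The operation $\ominus c$ is a
translation followed by a maximum with $(0,0)$.

For the second item, after negating $\psi$ if necessary, there is $c\in H$ with
$\psi(u)\geq t+c$ and $\psi(v)<t'+c$. Both $c$ and $c_0$ lie in $(-t',1-t]$, so
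$|c_0-c|\leq1$. Let $\psi'$ be $\psi\oplus(c_0-c)$ or $\psi\ominus(c-c_0)$,
according to the sign of $c_0-c$. Truncation at $1$ preserves the lower bound
$t+c_0\leq1$, and truncation at $0$ preserves the strict upper bound $t'+c_0>0$.

For the third item, take contrapositives in~\eqref{eq:S}, and use that $a>g$ iff
$a\geq g+\eps$ for $a,g\in\eps\mathbb Z$.
\end{proof}

Fix $S=S(t,t')$ and a $G$-model $X$. Comparing theories by $S$ gives the
reflexive relations
$$
Z_j=\{(u,v)\in X^2\mid(\psi(u),\psi(v))\in S\text{ for all }\psi\in\Phi_j\}\,.
$$
The following one-step property says that they approximate a coinductive
relation.

\begin{lemma}\label{lm:onestep}
Let $(u,v)\in Z_{j+1}$.
\begin{enumerate}
\item For every $u'$ there are $v'$ and $r'\leq R(v,v')$ with $(u',v')\in Z_j$
  and $(R(u,u'),r')\in S$.
\item For every $v'$ there are $u'$ and $r\leq R(u,u')$ with $(u',v')\in Z_j$
  and $(r,R(v,v'))\in S$.
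\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:S}(3) it suffices to prove the first item. Put $r=R(u,u')$, let
$c_0\in H$ be largest with $t+c_0\leq r$, and put $r'=\max(t'+c_0,0)$. Then
$(r,r')\in S$: the first implication of~\eqref{eq:S} holds by the choice of
$c_0$, and the second holds because $r'\leq r$ and $t'\leq t$. If $r'=0$, take
$v'=u'$.

Otherwise $t'+c_0>0$, and also $t+c_0\leq1$. Let $\chi\in\Phi_j$ be the
conjunction of the finitely many $\psi\in\Phi_j$ with $\psi(u')\geq t+c_0$. Then
$(\Diamond\chi)(u)\geq t+c_0$. Since $(u,v)\in Z_{j+1}$, we obtain
$(\Diamond\chi)(v)\geq t'+c_0=r'$. So there is $v'$ with $R(v,v')\geq r'$ and
$\chi(v')\geq r'$. If $(u',v')$ were not in $Z_j$, then Lemma~\ref{lm:S}(2)
would give a conjunct of $\chi$ with value less than $r'$ at $v'$. Hence
$(u',v')\in Z_j$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $k$ be as in Lemma~\ref{lm:depth}. If $(x,y)\in Z_k$, then
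$(\varphi(x),\varphi(y))\in S$.
\end{proposition}
\begin{proof}
We define a model with values in $S$ on the set
$$
C=\{(j,u,v)\mid 0\leq j\leq k,\ (u,v)\in Z_j\}\,.
$$
An atom $p$ has value $(p(u),p(v))$ at $(j,u,v)$, which lies in $S$ as
$p\in\Phi_j$. The weight from $(j+1,u,v)$ to $(j,u',v')$ is the largest element
of $S$ that is componentwise below $(R(u,u'),R(v,v'))$. It exists because $S$ is
finite, contains $(0,0)$ and is closed under $\max$. All other weights are
$(0,0)$. Taking first and second components gives two $G$-models $C_1$ and $C_2$
on the carrier $C$. They are finite if $X$ is.

We show by induction on $j$ that $(j,u,v)$ in $C_1$ and $u$ in $X$ satisfy the
same crisp formulas with at most $j$ nested unary modalities. Atoms and Boolean
connectives are immediate. If $\langle g\rangle\alpha$ holds at $(j+1,u,v)$,
with witness $(j,u',v')$, then $R(u,u')\geq g$ and $u'$ satisfies $\alpha$.
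Conversely, suppose that $R(u,u')\geq g$ and $u'$ satisfies $\alpha$. By
Lemma~\ref{lm:onestep}(1) there is a state $(j,u',v')$ whose weight from
$(j+1,u,v)$ in $C_1$ is $R(u,u')$, and it satisfies $\alpha$. In the same way,
Lemma~\ref{lm:onestep}(2) relates $(j,u,v)$ in $C_2$ to $v$. By
Lemma~\ref{lm:depth},
$$
(\varphi(x),\varphi(y))=\bigl(\varphi^{C_1}(k,x,y),\,\varphi^{C_2}(k,x,y)\bigr)\,.
$$

Finally, for every admissible first-order formula $\chi$ and every valuation in
$C$, the pair $(\chi^{C_1},\chi^{C_2})$ lies in $S$. For atoms and $R$ this
holds by construction, and constants and equalities give diagonal pairs. The
connectives and quantifiers preserve $S$ by Lemma~\ref{lm:S}(1), since a
supremum of elements of $S$ is a finite maximum. Taking $\chi=\varphi$ completes
the proof.
\end{proof}

\subsection{The defining formula}
\label{sec:fuzzy-proof}

\begin{proof}[Proof of Theorem~\ref{thm:fuzzy}]
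Let $x$ and $y$ be states of $G$-models. We first find $\psi_{x,y}\in\Phi_k$
such that
$$
\psi_{x,y}(x)\geq\varphi(x)\qquad\text{and}\qquad\psi_{x,y}(y)\leq\varphi(y)\,.
$$
By invariance we may regard $x$ and $y$ as states of the disjoint union of their
models. If $\varphi(x)\leq\varphi(y)$, take the constant $\varphi(x)\in G$.
Otherwise, put $t=\varphi(x)$ and $t'=\varphi(y)+\eps$, so that $0<t'\leq t$.
The pair $(\varphi(x),\varphi(y))$ violates~\eqref{eq:S} for $c=0$. By
Proposition~\ref{prop:transfer} we have $(x,y)\notin Z_k$, and
Lemma~\ref{lm:S}(2) with $c_0=0$ gives the required formula.

Now put $\psi=\bigvee_x\bigwedge_y\psi_{x,y}$. This is a finite formula, because
$\Phi_k$ is finite up to equivalence on $G$-models. At a state $z$ of a
$G$-model, each disjunct has value at most $\psi_{x,z}(z)\leq\varphi(z)$, and
the disjunct for $x=z$ has value at least $\varphi(z)$. So $\psi$ and $\varphi$
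agree on $G$-models. Both are admissible, so by Lemma~\ref{lm:round} they agree
on all models.
\end{proof}

\subsection{Failure of exactness}

Theorem~\ref{thm:fuzzy} does not extend to all real-valued logics. Consider
first the logic of expected truth values of~\cite{WSPK19}. Atoms and connectives
are as above, but each state either carries a discrete probability distribution
or is blocked. The modal formula $\mathsf P\psi$ denotes the expected value of
$\psi$ at the next state, and is $0$ at blocked states. In first-order formulas,
the atoms $R(x,y)$ are replaced by the corresponding construct
$x\,\mathsf P\cpr{y}{\varphi}$. The \emph{logical distance} is
$d(x,x')=\sup_\psi|\psi(x)-\psi(x')|$, where $\psi$ ranges over modal formulas.
It is a lower bound for every behavioural distance for which modal formulas are
non-expansive.

\begin{proposition}\label{prop:expectation}
The formula
$$
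\varphi(x)=x\,\mathsf P\bigl\lceil y:\;x\,\mathsf P\cpr{z}{p(y)\wedge\neg p(z)}\bigr\rceil
$$
is non-expansive for the logical distance. It is not equivalent to any modal
formula, even over models with three states.
\end{proposition}
\begin{proof}
At blocked states $\varphi$ is $0$, and the formula $\mathsf P1$ puts blocked
and unblocked states at distance $1$. So let $x$ and $x'$ be unblocked. Let
$u(s)$ and $u'(s)$ be the probabilities that $p$ exceeds $s$ at the successor of
$x$ and of $x'$, respectively. As $y$ and $z$ are sampled independently,
$$
\varphi(x)=\int_0^1u(s)\bigl(1-u(1-s)\bigr)\,ds
=\int_0^{1/2}\bigl(u(s)+u(1-s)-2u(s)u(1-s)\bigr)\,ds\,.
$$
Both partial derivatives of $a+b-2ab$ lie in $[-1,1]$ on the unit square. Hence
$|\varphi(x)-\varphi(x')|\leq\int_0^1|u-u'|$.

Choose a $1$-Lipschitz map $g\colon[0,1]\to[0,1]$ whose derivative is
$\operatorname{sgn}(u-u')$ almost everywhere. Then $\int_0^1|u-u'|$ is the
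difference between the expected values of $g(p)$ after $x$ and after $x'$. The
map $g$ is a uniform limit of finite maxima of functions
$a\mapsto\max(c-|a-s|,0)$ with $c,s\in[0,1]$ rational. Each of these is the
minimum of a truncated shift of $a$ and a truncated shift of $\neg a$, and so is
definable by the connectives. Therefore $\int_0^1|u-u'|\leq d(x,x')$.

For the second claim, let $y_0$ and $y_1$ be absorbing states with $p(y_i)=i$.
Let $x$ have $p(x)=0$, and let it move to $y_1$ with probability $a$ and to
$y_0$ otherwise. The values of modal formulas at $y_0$ and $y_1$ do not depend
on $a$. So $(\mathsf P\psi)(x)$ is affine in $a$, and the value of any modal
formula at $x$ is piecewise affine in $a$, with finitely many pieces. But
$\varphi(x)=a(1-a)$.
\end{proof}

Exactness also depends on the connectives. The \emph{\L{}ukasiewicz extension}
of fuzzy modal and first-order logic allows an arbitrary formula as the second
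argument of $\ominus$. It can express $|a-b|$ as $(a\ominus b)\vee(b\ominus a)$.

\begin{proposition}
In the \L{}ukasiewicz extension, the formula
$$
\varphi(x)=\exists y.\,\exists z.\;R(x,y)\wedge R(x,z)\wedge
\neg\bigl|p(y)-(p(z)\oplus\tfrac12)\bigr|
$$
is invariant. It is not equivalent to any modal formula, even over finite models
in which $R$ is two-valued.
\end{proposition}
\begin{proof}
Invariance follows as for $\Diamond$, since minima distribute over suprema. For
a finite non-empty set $A\subseteq[0,1]$, consider a root at which all atoms are
$0$. Give it one successor of weight $1$ for each $a\in A$, with $p=a$, all
other atoms $0$, and no outgoing transitions. The value of a given modal formula
at the root is determined by finitely many numbers $\max_{a\in A}f_i(a)$, where
each $f_i$ is piecewise affine with finitely many pieces.

Choose $a\in(0,\frac12)$ such that every $f_i$ is affine near $a$ and near
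$a+\frac12$. For sufficiently small $\delta>0$, the sets
$$
A=\{a-\delta,\ a+\delta,\ a+\tfrac12-2\delta,\ a+\tfrac12+2\delta\}
\qquad\text{and}\qquad A'=A\cup\{a,\ a+\tfrac12\}
$$
give the same maxima. However, $\varphi$ has value $1-\delta$ for $A$ and value
$1$ for $A'$.
\end{proof}

\section{Future work}
\label{sec:future}

We showed that every two-valued coalgebraic modal logic is the invariant
fragment of its first-order extension, and that the same holds exactly for fuzzy
modal logic. In both cases the proof is a one-step expressiveness argument,
applied to a relation chosen to suit the given formula.

Several questions remain. Proposition~\ref{prop:expectation} suggests adding
modalities that sample several successors independently. We do not know whether
the resulting logic captures the invariant formulas exactly. More generally, one
would like a condition on real-valued modalities and connectives that separates
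the exact case from the approximate one.

Another direction is to replace behavioural equivalence by other coinductive
predicates, such as similarity. This would call for an ordered version of
Proposition~\ref{prop:join}, with a positive fragment of the modal logic as its
target. Finally, our proofs use invariance under disjoint unions. An extension
to logics with a global modality would need a different locality argument.

\begin{thebibliography}{99}

\bibitem{BP75}
K.~A. Baker and A.~F. Pixley.
Polynomial interpolation and the Chinese remainder theorem for algebraic systems.
\emph{Mathematische Zeitschrift} 143, 1975.

\bibitem{vB76}
J.~van Benthem.
\emph{Modal Correspondence Theory}.
PhD thesis, University of Amsterdam, 1976.

\bibitem{BW20}
A.~Blumensath and F.~Wolf.
Bisimulation invariant monadic-second order logic in the finite.
\emph{Theoretical Computer Science} 823, 2020.

\bibitem{FH94}
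R.~Fagin and J.~Y. Halpern.
Reasoning about knowledge and probability.
\emph{Journal of the ACM} 41(2), 1994.

\bibitem{FV59}
S.~Feferman and R.~L. Vaught.
The first order properties of products of algebraic systems.
\emph{Fundamenta Mathematicae} 47, 1959.

\bibitem{FSWKN26}
J.~Forster, L.~Schr\"oder, P.~Wild, B.~K\"onig and P.~Nora.
Computing distinguishing formulae for threshold-based behavioural distances.
arXiv:2602.12084, 2026.

\bibitem{GNRSW26}
F.~Guthmann, P.~Nora, J.~Rot, L.~Schr\"oder and P.~Wild.
Expressive logics for heterogeneous quantitative conformances.
arXiv:2611.36239, 2026.

\bibitem{Hel96}
L.~Hella.
Logical hierarchies in PTIME.
\emph{Information and Computation} 129(1), 1996.

\bibitem{KKKRH21}
Y.~Komorida, S.~Katsumata, C.~Kupke, J.~Rot and I.~Hasuo.
Expressivity of quantitative modal logics: categorical foundations via codensity
and approximation.
In \emph{LICS}, 2021.

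\bibitem{KR21}
C.~Kupke and J.~Rot.
Expressive logics for coinductive predicates.
\emph{Logical Methods in Computer Science} 17(4), 2021.

\bibitem{LS91}
K.~G. Larsen and A.~Skou.
Bisimulation through probabilistic testing.
\emph{Information and Computation} 94(1), 1991.

\bibitem{LPSS12}
T.~Litak, D.~Pattinson, K.~Sano and L.~Schr\"oder.
Coalgebraic predicate logic.
In \emph{ICALP}, 2012.

\bibitem{Ott04}
M.~Otto.
Elementary proof of the van Benthem--Rosen characterisation theorem.
Technical Report 2342, TU Darmstadt, 2004.

\bibitem{Ott19}
M.~Otto.
Graded modal logic and counting bisimulation.
arXiv:1910.00039, 2019.

\bibitem{dR00}
M.~de Rijke.
A note on graded modal logic.
\emph{Studia Logica} 64(2), 2000.

\bibitem{Ros97}
E.~Rosen.
Modal logic over finite structures.
\emph{Journal of Logic, Language and Information} 6(4), 1997.

\bibitem{SP10}
L.~Schr\"oder and D.~Pattinson.
Coalgebraic correspondence theory.
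In \emph{FoSSaCS}, 2010.

\bibitem{SPL17}
L.~Schr\"oder, D.~Pattinson and T.~Litak.
A van Benthem/Rosen theorem for coalgebraic predicate logic.
\emph{Journal of Logic and Computation} 27(3), 2017.

\bibitem{Str04}
U.~Straccia.
Transforming fuzzy description logics into classical description logics.
In \emph{JELIA}, 2004.

\bibitem{WS21}
P.~Wild and L.~Schr\"oder.
A quantified coalgebraic van Benthem theorem.
In \emph{FoSSaCS}, 2021.

\bibitem{WSPK18}
P.~Wild, L.~Schr\"oder, D.~Pattinson and B.~K\"onig.
A van Benthem theorem for fuzzy modal logic.
In \emph{LICS}, 2018.

\bibitem{WSPK19}
P.~Wild, L.~Schr\"oder, D.~Pattinson and B.~K\"onig.
A modal characterization theorem for a probabilistic fuzzy description logic.
In \emph{IJCAI}, 2019.

\end{thebibliography}

\end{document}
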